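\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\slim}{\mathop{\mbox{\rm s-lim}}\limits}
\def\R{\mathbb R}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\F{\mathscr F}
\def\M{\mathscr M}
\def\one{\mathbf 1}

\begin{document}
\title{A short proof of the explicit formula for Schr\"odinger wave operators on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Inoue proved that, for potentials on the half-line which are $O(x^{-\rho})$ with $\rho>2$, the wave operator is an explicit expression in the scattering operator and the generator of dilations, up to a Hilbert--Schmidt remainder. We give a short and self-contained proof, valid for every bounded potential with a finite first moment. The remainder is estimated by one application of Minkowski's inequality to the Volterra equation for the Jost solution. This also gives an explicit bound on its Hilbert--Schmidt norm.
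\end{abstract}

\section{Introduction}

Scattering theory compares the evolutions generated by two self-adjoint operators $H$ and $H_0$. When $H_0$ is absolutely continuous, the comparison is made through the \emph{wave operators} and the \emph{scattering operator}
$$
W_\pm:=\slim_{t\to\pm\infty}\e^{itH}\e^{-itH_0},\qquad S:=W_+^*W_- .
$$
For many Schr\"odinger operators, $W_-$ can be recovered modulo a compact operator from $S$ and a universal function of the generator of dilations. Kellendonk and Richard \cite{KR} proved such a formula on the line and used it to turn \emph{Levinson's theorem} into an index theorem. The subject is surveyed in \cite{R}.

The present note concerns the half-line $\R_+=(0,\infty)$. Let $H_0=-\d^2/\d x^2$ be the Dirichlet Laplacian in $L^2(\R_+)$, and let $H=H_0+v$, on the same domain, where $v$ is real-valued and
\begin{equation}\label{assumption}
v\in L^\infty(\R_+),\qquad M:=\int_0^\infty x|v(x)|\,\d x<\infty .
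\end{equation}
We write $A$ for the generator of dilations, with the convention $[\e^{-itA}f](x)=\e^{t/2}f(\e^tx)$, and we prove the following statement.

\begin{theorem}\label{main}
If $v$ satisfies \eqref{assumption}, then $W_\pm$ exist and
\begin{equation}\label{formula}
W_-=\one+\phi(A)(S-\one)+K,\qquad \phi(A):=(i\e^{\pi A}+1)^{-1},
\end{equation}
where $K$ is a Hilbert--Schmidt operator with $\|K\|_{\rm HS}\le M\e^M/\sqrt2$.
\end{theorem}

Formula \eqref{formula}, with $K$ Hilbert--Schmidt, is due to Inoue \cite[Thm.~1.1]{I}. His hypothesis is $|v(x)|\le C(1+x)^{-\rho}$ for some $\rho>2$, which implies \eqref{assumption}. He derives the topological version of Levinson's theorem from it in \cite[Sect.~4]{I}, and we do not repeat this application.

The difficulty lies in the remainder. The direct estimates in \cite{KR,I} treat high and low energies separately and stop at the exponent $5/2$. To reach $\rho>2$, Inoue iterates the Volterra equation for the Jost solution a number of times which grows as $\rho\downarrow2$. He then factorizes the resulting multiple oscillatory integrals by an induction based on integration by parts \cite[Sect.~5]{I}.

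Another route is offered by the classical representation of the Jost solution as $\e^{ikx}+\int_x^\infty T(x,y)\e^{iky}\d y$, see \cite[Sect.~3.1]{M} and \cite{DT}. Weder \cite[Thm.~3.1]{W} expresses the wave operators through $T$ and the Hilbert transform in order to study them in $L^p$. Marchenko's pointwise bound on $T$ shows that $T$ is square integrable, and this also yields the Hilbert--Schmidt property of $K$. On that route, one has to construct $T$ from a second integral equation in two variables, to estimate it, and to verify that it represents the Jost solution.

Our observation is that neither construction is needed. The kernel $k^{-1}\sin(k(y-x))$ of the Volterra equation, regarded as a function of $(x,k)\in(0,y)\times\R_+$, has $L^2$-norm $\frac{\sqrt\pi}{2}y$. Since the Jost solution is bounded and $y|v(y)|$ is integrable, Minkowski's inequality finishes the proof. This argument, given in Lemma \ref{key}, replaces the whole of \cite[Sect.~5]{I}. It uses no cancellation and no splitting of the energy range.

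The paper is arranged as follows. Section 2 constructs the Jost solution, and Section 3 reduces \eqref{formula} to the square integrability of one kernel. These two sections consist of known material: they follow the direct approach of \cite[Chap.~4]{Y} and its operator form in \cite[Sect.~3]{I}. We supply the proofs, so that no result of scattering theory has to be quoted. In particular, neither the eigenfunction expansion nor the completeness of $W_\pm$ is used. Section 4 contains the estimate of the remainder, which is our contribution.

\section{Preliminaries}

From now on \eqref{assumption} is in force. In particular, $v\in L^1(\R_+)$. A prime denotes differentiation in $x$.

\begin{lemma}\label{Jost}
There is a continuous function $\theta$ on $[0,\infty)\times\R_+$, the \emph{Jost solution}, such that $|\theta|\le\e^M$ and
\begin{equation}\label{Volterra}
\theta(x,k)=\e^{ikx}+\int_x^\infty\frac{\sin\bigl(k(y-x)\bigr)}{k}\,v(y)\theta(y,k)\,\d y .
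\end{equation}
For every $k>0$ it satisfies $-\theta''+v\theta=k^2\theta$ and $\theta(0,k)\ne0$.
\end{lemma}

\begin{proof}
Let $\theta_0(x,k):=\e^{ikx}$, and let $\theta_{n+1}$ be the integral in \eqref{Volterra} with $\theta_n$ in place of $\theta$. Since $|k^{-1}\sin(k(y-x))|\le y$ for $0\le x\le y$, induction and dominated convergence show that $\theta_n$ is continuous and
$$
|\theta_n(x,k)|\le\frac1{n!}\Bigl(\int_x^\infty y|v(y)|\,\d y\Bigr)^n .
$$
Thus $\theta:=\sum_{n\ge0}\theta_n$ converges uniformly, is bounded by $\e^M$, and solves \eqref{Volterra}. Differentiation gives
$$
\theta'(x,k)=ik\e^{ikx}-\int_x^\infty\cos\bigl(k(y-x)\bigr)v(y)\theta(y,k)\,\d y .
$$
Hence $\theta'$ is locally absolutely continuous in $x$, and $\theta''=(v-k^2)\theta$ almost everywhere. As $v$ is real, the Wronskian $\theta'\overline\theta-\theta\overline{\theta'}$ is independent of $x$. Letting $x\to\infty$ shows that it equals $2ik$, so $\theta(0,k)\ne0$.
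\end{proof}

We define the \emph{scattering matrix} $s$ and the \emph{wave function} $\psi$ by
$$
s(k):=\frac{\overline{\theta(0,k)}}{\theta(0,k)},\qquad
\psi(x,k):=\frac{s(k)\theta(x,k)-\overline{\theta(x,k)}}{2i}.
$$
Both are bounded and continuous, $|s|=1$, and
\begin{equation}\label{psi}
-\psi''+v\psi=k^2\psi,\qquad \psi(0,k)=0,\qquad \overline\psi=\overline s\,\psi .
\end{equation}
In terms of $p(x,k):=\theta(x,k)-\e^{ikx}$ we have
\begin{equation}\label{splitting}
\psi(x,k)=\sin(kx)+\frac{\e^{ikx}}{2i}\bigl(s(k)-1\bigr)+\frac{s(k)p(x,k)-\overline{p(x,k)}}{2i}.
\end{equation}

\section{Stationary formula for the wave operator $W_-$}

To a bounded kernel $a(x,k)$ we associate the operator $g\mapsto\sqrt{2/\pi}\int_0^\infty a(\cdot,k)g(k)\,\d k$ on $C_{\rm c}(\R_+)$. Let $\Psi$, $\F_s$, $E$ and $R$ be the operators associated with
$$
\psi(x,k),\qquad \sin(kx),\qquad \frac{\e^{ikx}}{2i},\qquad \frac{s(k)p(x,k)-\overline{p(x,k)}}{2i},
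$$
respectively. We denote multiplication by $s(k)$ by $s$, and multiplication by $k^2$ by $L$. Then \eqref{splitting} reads
\begin{equation}\label{operators}
\Psi=\F_s+E(s-\one)+R .
\end{equation}
By Plancherel's theorem, $E$ extends to a bounded operator on $L^2(\R_+)$. The sine transform $\F_s$ extends to a unitary operator with $\F_s^2=\one$ and $H_0\F_s=\F_sL$.

The next identity is obtained in \cite{I} from a formula in \cite{DR}. It can be checked by the familiar rotation of the contour in a Mellin transform.

\begin{lemma}\label{dilation}
One has $E=\phi(A)\F_s$.
\end{lemma}

\begin{proof}
The Mellin transform $[\M f](\alpha):=(2\pi)^{-1/2}\int_0^\infty x^{-1/2+i\alpha}f(x)\,\d x$ is unitary from $L^2(\R_+)$ onto $L^2(\R)$. It turns $\e^{-itA}$ into multiplication by $\e^{-it\alpha}$, and hence $A$ into multiplication by $\alpha$. For $g\in C_{\rm c}^\infty(\R_+)$ set
$$
u(z):=\frac1{i\sqrt{2\pi}}\int_0^\infty\e^{ikz}g(k)\,\d k,\qquad u_\pm(x):=u(\pm x)\quad(x>0),
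$$
so that $Eg=u_+$ and $\F_sg=u_+-u_-$. The function $u$ is entire, and an integration by parts shows that it is $O(|z|^{-1})$ for $\Im z\ge0$. Cauchy's theorem, applied to $z^{-1/2+i\alpha}u(z)$ in the sector $0\le\arg z\le\pi$, therefore gives
$$
[\M u_+](\alpha)-i\e^{-\pi\alpha}[\M u_-](\alpha)=0 .
$$
It follows that $\M\F_sg=(1+i\e^{\pi\alpha})\M Eg$. Since $\phi$ is bounded on $\R$, the claim follows by density.
\end{proof}

\begin{proposition}\label{stationary}
Suppose that $R$ extends to a compact operator on $L^2(\R_+)$. Then $W_\pm$ exist, $W_-=\Psi\F_s$ and $S=\F_ss\F_s$.
\end{proposition}

\begin{proof}
By \eqref{operators}, $\Psi$ extends to a bounded operator. Let $g\in C_{\rm c}(\R_+)$, and let $f$ be an element of the domain of $H$ with bounded support. Two integrations by parts and \eqref{psi} give $\int_0^\infty\overline{Hf}\,\psi\,\d x=k^2\int_0^\infty\overline f\,\psi\,\d x$. Integrating against $g$, we get $\langle Hf,\Psi g\rangle=\langle f,\Psi Lg\rangle$. Such $f$ form a core for the self-adjoint operator $H$, so $\Psi g$ lies in its domain and $H\Psi g=\Psi Lg$. As $\e^{-itL}$ preserves $C_{\rm c}(\R_+)$, the function $t\mapsto\e^{itH}\Psi\e^{-itL}g$ has zero derivative. Thus $\Psi=\e^{itH}\Psi\e^{-itL}$, and \eqref{operators} yields
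\begin{equation}\label{difference}
\Psi-\e^{itH}\e^{-itH_0}\F_s=\e^{itH}\bigl(E\e^{-itL}(s-\one)+R\e^{-itL}\bigr).
\end{equation}

Let $t\to-\infty$. By the Riemann--Lebesgue lemma $\e^{-itL}\to0$ weakly, so $R\e^{-itL}\to0$ strongly. For $h\in C_{\rm c}^\infty(\R_+)$ and $t<0$, an integration by parts gives
$$
\Bigl|\int_0^\infty\e^{i(kx-tk^2)}h(k)\,\d k\Bigr|
\le\int_0^\infty\Bigl|\partial_k\frac{h(k)}{x+2|t|k}\Bigr|\,\d k\le\frac{C_h}{x+|t|}.
$$
The right-hand side tends to $0$ in $L^2(\R_+)$, so by density $E\e^{-itL}\to0$ strongly. Hence \eqref{difference} tends strongly to $0$, which means that $W_-$ exists and $W_-\F_s=\Psi$.

Finally, the complex conjugation $J$ commutes with $H$, $H_0$ and $\F_s$. Therefore $W_+=JW_-J$ exists, and $W_+\F_s=J\Psi J=\Psi\overline s$ by \eqref{psi}. This gives $W_-=W_+\F_ss\F_s$. Since $W_+$ is an isometry, $S=\F_ss\F_s$.
\end{proof}

\section{Estimate of the remainder term}

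It remains to control $R$. The only information needed on $\theta$ is equation \eqref{Volterra} and the bound $|\theta|\le\e^M$.

\begin{lemma}\label{key}
One has $\|p\|_{L^2(\R_+\times\R_+)}\le\frac{\sqrt\pi}{2}M\e^M$.
\end{lemma}

\begin{proof}
For $y>0$, let $G_y(x,k):=k^{-1}\sin(k(y-x))$ if $x<y$, and $G_y(x,k):=0$ otherwise. Since $\int_0^\infty k^{-2}\sin^2(ka)\,\d k=\pi a/2$ for $a\ge0$,
$$
\|G_y\|^2_{L^2(\R_+\times\R_+)}=\frac\pi2\int_0^y(y-x)\,\d x=\frac\pi4\,y^2 .
$$
By \eqref{Volterra}, $|p(x,k)|\le\e^M\int_0^\infty|G_y(x,k)|\,|v(y)|\,\d y$. Minkowski's integral inequality now gives
\[
\|p\|_{L^2(\R_+\times\R_+)}\le\e^M\int_0^\infty\frac{\sqrt\pi}{2}\,y\,|v(y)|\,\d y=\frac{\sqrt\pi}{2}M\e^M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $|s|=1$, the kernel defining $R$ is bounded in modulus by $|p|$. By Lemma \ref{key}, $R$ is Hilbert--Schmidt, with $\|R\|_{\rm HS}\le\sqrt{2/\pi}\,\|p\|_{L^2}\le M\e^M/\sqrt2$. Proposition \ref{stationary} therefore applies. Together with \eqref{operators} and Lemma \ref{dilation}, it gives
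$$
W_-=\Psi\F_s=\one+\phi(A)\F_s(s-\one)\F_s+R\F_s=\one+\phi(A)(S-\one)+K,
$$
where $K:=R\F_s$ has the same Hilbert--Schmidt norm as $R$.
\end{proof}

\begin{remark}
The gap between the exponents $5/2$ and $2$ has a simple origin. The direct estimates in \cite{KR,I} bound $k^{-1}|\sin(ka)|$ by a multiple of $a$ on the whole interval $0<k\le1$. This is the true size only for $k\lesssim1/a$, and the $L^2$-norm in $k$ is of order $a^{1/2}$. Integrating in $k$ first recovers the missing half power.
\end{remark}

\begin{remark}
The same estimate applies on the line. For a real potential $V$ and $x\ge0$, the remainder kernel in \cite[Sect.~3.2]{KR} is
$$
\int_x^\infty\frac{\sin\bigl(k(y-x)\bigr)}{k}\,V(y)\chi(y,k)\,\d y,\qquad k\in\R\setminus\{0\},
$$
with a symmetric expression for $x<0$. Here $\chi$ solves the Lippmann--Schwinger equation. Kellendonk and Richard expected the corresponding operator to be compact whenever $(1+|x|)V\in L^1(\R)$.

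Under this condition, let $\theta_\pm$ be the Jost solutions which behave like $\e^{\pm ikx}$ at $\pm\infty$. The proof of Lemma \ref{Jost} bounds $\theta_\pm$ on $\pm x\ge0$, uniformly in $k>0$. For $k>0$ one has $\chi=\tau\theta_+=\overline{\theta_-}+r\theta_-$, where the transmission and reflection coefficients satisfy $|\tau|^2+|r|^2=1$ \cite{DT}. The case $k<0$ follows by reflection. Hence $\chi$ is bounded, and the proof of Lemma \ref{key} shows that their operator is in fact Hilbert--Schmidt.
\end{remark}

\end{document}
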